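\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ii}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Gall}{\mathscr G}
\newcommand{\Giso}{\mathscr G_{\rm iso}}

\begin{document}

\title[Inverse random source problems]{Inverse random source problems with one far-field realization: sharp uniqueness and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R60, 60G30, 62M40}
\keywords{inverse source problem, Gaussian random field, pseudo-differential operator, far-field pattern, uniqueness, minimax rate}

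\begin{abstract}
This paper characterizes what one realization of the far-field pattern reveals about the symbols of a Gaussian source in $\R^d$ whose covariance and relation operators are classical pseudo-differential operators. The order $-m$ is an arbitrary unknown real number, and the symbols may be anisotropic, matrix-valued, and degenerate. For acoustic waves, the homogeneous term of degree $-m-j$ is determined almost surely if and only if $j\le d/2$ and no nonzero homogeneous polynomial vanishes on the observation directions. For microlocally isotropic sources in two and three dimensions, the principal symbols are determined if and only if every hyperplane through the origin misses infinitely many of the directions. When $m$ is known, explicit formulas recover Fourier coefficients of the determined terms at the optimal rate in the number of measurements. Biharmonic, electromagnetic, and elastic waves are treated as well.
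\end{abstract}

\maketitle

\section{Introduction}

An inverse source problem asks for the origin of a wave, given measurements of the radiated field. When the source is random and can be observed only once, its statistics must be inferred from a single sample path. For some statistics this is possible, because the fields radiated at distant frequencies are almost independent. Two basic questions then arise: which statistics can be found, and from which measurements?

A widely used model goes back to Lassas, P\"aiv\"arinta, and Saksman \cite{LPS}. It is a generalized microlocally isotropic Gaussian (GMIG) random field, that is, one whose covariance operator has a principal symbol $a(x)|\xi|^{-m}$. The strength $a$ was recovered from one realization for random potentials in \cite{LPS,CHL} and for random sources in \cite{LHL,LLM}. An anisotropic random impedance was studied in \cite{HLP}. Our starting point is the work of J.~Li, P.~Li, and X.~Wang \cite{LLW} on complex-valued sources. Their main result \cite[Theorem 3.4]{LLW} concerns $d=2,3$ and a known $m\in(d-4,d]$. It states that high frequency averages of one far-field realization, in an open set of directions, determine the strengths of the covariance and relation operators. An extension to the fractional Helmholtz equation with a potential is given in \cite{LL}, and stability estimates based on ensemble correlations are proved in \cite{WXZ,LLiW,QXZ}. To our knowledge, the single-realization results in this literature do not go beyond the principal symbols, and they do not identify the sets of directions that suffice.

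The first question has a counterpart in spatial statistics, where the field itself is observed. It was studied for Mat\'ern fields in \cite{Zh,An,Pi}, and for Whittle--Mat\'ern fields, including nonstationary ones, in \cite{BK}. The closest result is due to Castruccio \cite{Ca}. For real stationary fields whose spectral density is comparable to a power and has a power-law expansion, he shows that exactly the coefficients of relative order at most $d/2$ are identifiable, and he estimates them from localized Fourier coefficients. The threshold $d/2$ and the upper rates below agree with his. Here, however, the unknowns are functions of both position and direction, the covariance operator need not be elliptic, and a relation operator is present. A threshold of a different kind, for symbols observed through wave packets with additive noise, appears in \cite{CM}.

In this work we answer both questions for the terms $\sigma_j^c,\sigma_j^r$ of degree $-m-j$ in the symbols of the covariance and relation operators. Let $\Theta\subset\Sp^{d-1}$ be an arbitrary set of observation directions. The main contributions are the following.
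\begin{enumerate}
\item For an arbitrary unknown $m\in\R$, and without isotropy, one realization determines $\sigma_j^c$ and $\sigma_j^r$ if and only if $j\le d/2$ and $\Theta$ is not contained in the zero set of a nonzero homogeneous polynomial. For $d=2,3$, exactly two terms of each symbol are therefore recoverable (Theorem \ref{main}(i)).
\item For GMIG sources and $d=2,3$, the strengths are determined if and only if every hyperplane through the origin misses infinitely many points of $\Theta$ (Theorem \ref{main}(ii)).
\item With $M$ far-field values and known $m$, a Fourier coefficient of the $j$th term can be estimated with error $M^{j/d-1/2}$ if $j<d/2$ and $(\log M)^{-1/2}$ if $j=d/2$. No choice of $M$ directions and frequencies and no estimator gives a better rate (Theorem \ref{rates}).
\end{enumerate}

In three dimensions, for instance, a short arc of a small circle determines the strengths, and so do two arcs of different great circles, although such data do not determine the realization of the source. One whole great circle together with finitely many further directions is not enough. The results carry over to biharmonic and elastic waves. For Maxwell's equations, we recover the strength matrices without a divergence condition.

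Section 2 collects the tools. The main results are proved for acoustic waves in Section 3 and are applied to the other three wave equations in Sections 4--6. Section 7 states what remains open.

\section{Preliminaries}

In this section, we specify the sources and establish the estimates and constructions needed later. Throughout, $d\ge2$ and $D\subset\R^d$ is a bounded domain. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $e_\xi(x)=e^{\ii x\cdot\xi}$, and $\Lambda=(1-\Delta)^{1/2}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\hat g(\xi)=\langle g,e_{-\xi}\rangle$. We use the standard pseudo-differential calculus of \cite[Section 18.1]{Ho}.

\subsection{Gaussian random sources}

Let $f$ be a $\C^n$-valued centered generalized random field on $(\Omega,\mathcal F,\mathbb P)$ with jointly Gaussian real and imaginary parts. Its covariance operator $\mathcal C_f$ and relation operator $\mathcal R_f$ have the kernels $\E[f(x)\overline{f(y)}^\top]$ and $\E[f(x)f(y)^\top]$.

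\begin{assumption}\label{as}
The paths of $f$ are supported in $\overline D$. For some $m\in\R$, the operators $\mathcal C_f$ and $\mathcal R_f$ are classical pseudo-differential operators of order $-m$, with symbols $\sigma^c$ and $\sigma^r$. Thus, for $\eta\in\{c,r\}$, there are smooth functions $\sigma_j^\eta(x,\xi)$, positively homogeneous of degree $-m-j$ in $\xi\ne0$, such that
\begin{equation}\label{exp}
\Big|\partial_x^\alpha\partial_\xi^\beta\Big(\sigma^\eta-\sum_{0\le j<J}\sigma_j^\eta\Big)\Big|\le C_{\alpha,\beta,J}|\xi|^{-m-J-|\beta|},\qquad|\xi|\ge1,
\end{equation}
for all $\alpha,\beta,J$. Moreover, $\sigma_0^c\not\equiv0$.
\end{assumption}

The last condition only serves to fix the value of $m$. The symbols vanish for $x\notin\overline D$, and $\sigma_0^c$ is positive semidefinite because $\mathcal C_f$ is. We denote by $\Gall$ the class of all sources satisfying Assumption \ref{as}, with $D$ and $n$ fixed and $m$ arbitrary. The subclass $\Giso$ of GMIG sources is defined by
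\[
\sigma_0^\eta(x,\xi)=a^\eta(x)|\xi|^{-m},\qquad\eta\in\{c,r\}.
\]

Each path of $\hat f$ is entire. Put $\hat f^c(\xi)=\overline{\hat f(\xi)}$ and $\hat f^r(\xi)=\hat f(-\xi)$, and let $\widehat{\sigma}(\zeta,\xi)$ denote the Fourier transform of a symbol in $x$. An operator with symbol $\sigma$ maps $e_\xi$ to $\sigma(\cdot,\xi)e_\xi$. Hence
\begin{equation}\label{corr}
\E\big[\hat f(\xi+\zeta)\hat f^\eta(\xi)^\top\big]=\widehat{\sigma^\eta}(\zeta,\xi),\qquad\zeta,\xi\in\R^d.
\end{equation}
All our reconstruction formulas are averages of the random matrices
\[
Z^\eta(\zeta,\xi):=|\xi|^m\hat f(\xi+\zeta)\hat f^\eta(\xi)^\top .
\]
Estimates for matrices are understood entrywise. The next lemma extends the estimates of \cite[Lemma 3.3]{LLW} from one line to all of $\R^d$. Set $\rho_N(\xi,\xi')=\langle\xi-\xi'\rangle^{-N}+\langle\xi+\xi'\rangle^{-N}$.

\begin{lemma}\label{cov}
Let $f\in\Gall$ and $R,N>0$. For $|\zeta|,|\zeta'|\le R$ and $|\xi|,|\xi'|\ge1$,
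\[
\big|\Cov\big(Z^\eta(\zeta,\xi),Z^\eta(\zeta',\xi')\big)\big|\lesssim\rho_N(\xi,\xi').
\]
\end{lemma}

\begin{proof}
Integration by parts in $x$ gives $|\widehat{\sigma^\eta}(\zeta,\xi)|\lesssim\langle\zeta\rangle^{-N-|m|}\langle\xi\rangle^{-m}$ for all $\zeta,\xi$. Let $Y$ be a component of $\hat f(\pm\xi)$ or of its conjugate, and let $Y'$ be such a variable at $\xi'$. By \eqref{corr} and Peetre's inequality,
\[
|\E[YY']|\lesssim\langle\xi\rangle^{-m/2}\langle\xi'\rangle^{-m/2}\rho_N(\xi,\xi').
\]
Shifting $\xi$ or $\xi'$ by at most $R$ changes the right-hand side by a bounded factor. For centered jointly Gaussian variables, Isserlis' formula reads
\[
\E[Y_1Y_2Y_3Y_4]-\E[Y_1Y_2]\E[Y_3Y_4]=\E[Y_1Y_3]\E[Y_2Y_4]+\E[Y_1Y_4]\E[Y_2Y_3].
\]
The covariance is therefore $O(\rho_N^2)$, and $\rho_N\le2$.
\end{proof}

\subsection{Ergodicity and measurability}

We need a standard law of large numbers, of the type used in \cite{CHL,LLW}.

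\begin{lemma}\label{erg}
Let $X(s)$, $s\ge s_0\ge0$, be a jointly measurable process with $|\E[X(s)\overline{X(t)}]|\le C\langle s-t\rangle^{-2}$. Then $Q^{-1}\int_Q^{2Q}X(s)ds$ has second moment at most $\pi C/Q$ and tends to zero almost surely as $Q\to\infty$.
\end{lemma}

\begin{proof}
The integral of $X$ over an interval of length $Q$ has second moment at most $\pi CQ$. Put $U(Q)=\int_{s_0}^QX(s)ds$ and $W_k=\int_{k^2}^{(k+1)^2}|X(s)|ds$ for $k^2>s_0$. Since $\E W_k^2\le C(2k+1)^2$, the series $\sum_kk^{-4}(|U(k^2)|^2+W_k^2)$ has finite expectation, so its terms tend to zero almost surely. For $k^2\le Q\le(k+1)^2$ we have $|U(Q)|\le|U(k^2)|+W_k$. Thus $U(Q)/Q\to0$ almost surely.
\end{proof}

The following well-known fact makes our reconstruction maps measurable.

\begin{lemma}\label{borel}
Let $F_1,F_2$ be Borel maps from a standard Borel space into Polish spaces. If $F_2$ is constant on the fibers of $F_1$, then $F_2$ is a Borel function of $F_1$.
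\end{lemma}

\begin{proof}
For a Borel set $A$, the images under $F_1$ of $F_2^{-1}(A)$ and of its complement are disjoint analytic sets. Lusin's separation theorem \cite[Theorem 14.7]{Ke} gives a Borel set $A'$ with $F_2^{-1}(A)=F_1^{-1}(A')$. Now apply the Doob--Dynkin lemma.
\end{proof}

\subsection{Sources with prescribed covariance}

Let $\Psi^\mu$ be the set of scalar or matrix classical operators of order $\mu$ that are real, are symmetric, and have kernels compactly supported in $D\times D$. Let $b\in C_0^\infty(D)$ be real, and let $q$ be real, even, smooth, and homogeneous of degree $\mu$ on $\R^d\setminus\{0\}$. Choose a real $\chi\in C_0^\infty(D)$ equal to one near the support of $b$, and a real even smooth $\tilde q$ equal to $q$ for $|\xi|\ge1$. Then
\[
\Op(b,q):=\tfrac12\big(b\,\tilde q(-\ii\nabla)\chi+\chi\,\tilde q(-\ii\nabla)b\big)
\]
belongs to $\Psi^\mu$ and has the principal symbol $b(x)q(\xi)$.

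For a bounded operator between Hilbert spaces, let $s_k$ denote its distance to the operators of rank less than $k$. For a compact operator this is the $k$th singular value.

\begin{lemma}\label{sing}
If $G\in\Psi^{\mu-s}$ with $s\ge0$, then $G:H^{\mu/2}(\R^d)\to H^{-\mu/2}(\R^d)$ satisfies $s_k(G)\lesssim k^{-s/d}$. In particular, it is Hilbert--Schmidt if $s>d/2$.
\end{lemma}

\begin{proof}
The operator $G$ maps $H^{\mu/2}$ boundedly to elements of $H^{s-\mu/2}$ supported in a fixed compact set. Regard these as distributions on a large torus, truncate their Fourier series at frequency $r\ge1$, and multiply by a cutoff equal to one near that set. This approximates $G$ by an operator of rank $O(r^d)$ with error $O(r^{-s})$.
\end{proof}

\begin{lemma}\label{fam}
Let $m\in\R$, let $j\ge0$ be an integer, and let $0\ne B\in\Psi^{-m-j}$ be scalar. Take a real $\chi\in C_0^\infty(D)$ equal to one near a compact set $K$ such that $K\times K$ supports the kernel of $B$. Put $S=\Lambda^{m/2}B\Lambda^{m/2}$ and $t_0=(2\|S\|_{L^2\to L^2})^{-1}$. For $|t|\le t_0$ there is a real centered Gaussian field $g_t$ with covariance $\Lambda^{-m/2}(\Id+tS)\Lambda^{-m/2}$, and $f_t=\chi g_t$ satisfies Assumption \ref{as} with
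\[
\mathcal C_{f_t}=\mathcal R_{f_t}=\chi\Lambda^{-m}\chi+tB.
\]
\end{lemma}

\begin{proof}
Since $\Id+tS\ge\frac12\Id$, the proposed covariance is a positive continuous form on the Schwartz space, so $g_t$ exists by the Bochner--Minlos theorem. The formula follows from $\chi B\chi=B$. The principal symbol is nonzero because $\mathcal C_{f_t}\ge\frac12\chi\Lambda^{-m}\chi$.
\end{proof}

\subsection{The fundamental solution}

The outgoing fundamental solution of $-\Delta-\kappa^2$ is
\[
\Phi(x,\kappa)=\frac{\ii}4\Big(\frac{\kappa}{2\pi|x|}\Big)^{\frac{d-2}2}H^{(1)}_{\frac{d-2}2}(\kappa|x|).
\]
Let $\hat x=x/|x|$ and $C_d=\frac12(2\pi)^{-(d-1)/2}e^{-\ii\pi(d-3)/4}$. The asymptotics of the Hankel function give
\begin{equation}\label{asym}
\Phi(x-y,\kappa)=\frac{e^{\ii\kappa|x|}}{|x|^{\frac{d-1}2}}\Big(C_d\kappa^{\frac{d-3}2}e^{-\ii\kappa\hat x\cdot y}+O(|x|^{-1})\Big),\qquad|x|\to\infty,
\end{equation}
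locally uniformly in $y$, together with all derivatives in $y$.

\section{Acoustic waves}

This section contains the main results. The source may be vector-valued, in which case the equation is read componentwise. This generality is used in Sections 5 and 6.

\subsection{The direct problem}

For $\kappa>0$, consider
\begin{equation}\label{helm}
\Delta u+\kappa^2u=f\quad\text{in }\R^d,\qquad\lim_{|x|\to\infty}|x|^{\frac{d-1}2}(\partial_{|x|}u-\ii\kappa u)=0.
\end{equation}
The following standard statement needs no restriction on $m$.

\begin{theorem}\label{direct}
Let $f\in\Gall$. For each path, \eqref{helm} has the unique distributional solution $u=-\Phi(\cdot,\kappa)*f$. It is smooth outside $\overline D$, and its far-field pattern is
\begin{equation}\label{far}
u^\infty(\hat x,\kappa)=-C_d\kappa^{\frac{d-3}2}\hat f(\kappa\hat x).
\end{equation}
Almost surely, $u\in H^\gamma_{\rm loc}(\R^d)$ for all $\gamma<2+\frac{m-d}2$.
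\end{theorem}

\begin{proof}
A path of $f$ is a compactly supported distribution, and so has finite order. Hence the convolution solves the equation, inherits the radiation condition from $\Phi$, and satisfies \eqref{far} by \eqref{asym}. The difference of two solutions is an entire radiating solution and therefore vanishes. By \eqref{corr}, $\E\|f\|_{H^s}^2\lesssim\int\langle\xi\rangle^{2s-m}d\xi<\infty$ for $s<\frac{m-d}2$, and elliptic regularity gives the last claim.
\end{proof}

\subsection{The inverse problem}

The data are the values $u^\infty(\hat x,\kappa)$ of one realization for $(\hat x,\kappa)\in\Theta\times\mathcal I$, where $\Theta\subset\Sp^{d-1}$ is any nonempty set. We assume that $\mathcal I\subset(0,\infty)$ is \emph{admissible}: either it has an accumulation point in $(0,\infty)$, or it contains all positive integer multiples of some $\kappa_0>0$ with $\kappa_0\max_{\overline D}|x|<\pi$.

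\begin{definition}
A quantity depending on the law of the source is \emph{determined} on a class of sources if there is a single measurable function of the data that equals this quantity almost surely for every source in the class.
\end{definition}

Here the data space carries the product $\sigma$-algebra, and $\sigma_j^\eta$ is viewed as a continuous function on $\overline D\times\Sp^{d-1}$. If two sources have equivalent (mutually absolutely continuous) data laws, then every determined quantity has the same value for both.

We call $\Theta$ \emph{algebraic} if some nonzero homogeneous polynomial vanishes on it. Let $V\subset\R^d$ be the common zero set of all homogeneous polynomials vanishing on $\Theta$. This is a cone with $V=-V$, and $V=\R^d$ exactly when $\Theta$ is not algebraic. The next argument is classical in tomography (cf.\ \cite{SSW}).

\begin{lemma}\label{cont}
The restriction of $\hat f$ to $V$ is a measurable function of the data. This function does not depend on the law of $f$.
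\end{lemma}

\begin{proof}
The distributions supported in $\overline D$ form a standard Borel space, being a countable union of separable Sobolev spaces. By continuity, we may replace $\Theta\times\mathcal I$ by a countable dense subset. By Lemma \ref{borel} and linearity, it is then enough to consider such a distribution $g$ with $\hat g(\kappa\theta)=0$ on $\Theta\times\mathcal I$ and to prove that $\hat g=0$ on $V$.

For $\theta\in\Theta$, the entire function $\kappa\mapsto\hat g(\kappa\theta)$ has exponential type at most $\max_{\overline D}|x|$. It vanishes identically, either by the identity theorem or by Carlson's theorem, which says that an entire function of exponential type less than $\pi$ vanishing at the positive integers is zero. Write the Taylor series as $\hat g=\sum_kp_k$ with $p_k$ homogeneous of degree $k$. Each $p_k$ then vanishes on $\Theta$, and hence on $V$.
\end{proof}

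We first recover the principal symbols by averaging along a ray.

\begin{lemma}\label{ray}
Let $f\in\Gall$, $\theta\in\Sp^{d-1}$, and $v\in\R^d$. Let $\zeta(\kappa)\in\R^d$ be continuous for large $\kappa$, with limit $\zeta$ at infinity. Then, almost surely,
\begin{equation}\label{rayf}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}Z^\eta(\zeta(\kappa),\kappa\theta+v)d\kappa=\widehat{\sigma_0^\eta}(\zeta,\theta).
\end{equation}
Furthermore, almost surely,
\begin{equation}\label{order}
m(\theta):=\liminf_{Q\to\infty}\frac{-1}{\log Q}\log\Big(\frac1Q\int_Q^{2Q}|\hat f(\kappa\theta)|^2d\kappa\Big)\ge m,
\end{equation}
with equality if $\sigma_0^c(\cdot,\theta)\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{exp} and \eqref{corr}, the mean of the integrand in \eqref{rayf} tends to the right-hand side. By Lemma \ref{cov}, its covariance at $\kappa$ and $\kappa'$ is $O(\langle\kappa-\kappa'\rangle^{-2})$. Lemma \ref{erg} gives \eqref{rayf}.

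Taking $v=\zeta(\kappa)=0$ and the trace, we obtain
\[
\frac1Q\int_Q^{2Q}\kappa^m|\hat f(\kappa\theta)|^2d\kappa\to\int{\rm tr}\,\sigma_0^c(x,\theta)dx.
\]
The limit is finite, and it is positive if $\sigma_0^c(\cdot,\theta)\not\equiv0$. Since $2^{-|m|}\le(\kappa/Q)^m\le2^{|m|}$ on $[Q,2Q]$, the assertions about $m(\theta)$ follow.
\end{proof}

The choice $v=0$, $\zeta(\kappa)=\tau\theta$ corresponds to \cite[Theorem 3.4]{LLW}. The freedom to take $\zeta$ transversal to $\theta$ is what will allow thin sets of directions.

For the lower order terms we average over a whole shell of wave vectors, with a radial weight that annihilates the other terms. Fix an integer $j\ge0$, a vector $\zeta\in\R^d$, and $\phi\in C^\infty(\Sp^{d-1})$. The quantity to be found is
\begin{equation}\label{ell}
\ell(f):=\int_{\Sp^{d-1}}\widehat{\sigma_j^\eta}(\zeta,\theta)\phi(\theta)d\theta.
\end{equation}
For $f\in\Giso$, $j=0$, and $\int\phi=1$, it equals $\widehat{a^\eta}(\zeta)$.

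Suppose that $j\le d/2$. The functions $1,r^{-1},\dots,r^{-d}$ are linearly independent on $(1,2)$, so there is $w\in C_0^\infty((1,2))$ with
\begin{equation}\label{mom}
\int w(r)r^{-l}dr=\delta_{lj},\qquad0\le l\le d.
\end{equation}
Let $h(\xi)=|\xi|^{1-d}w(|\xi|)\phi(\xi/|\xi|)$. For $Q\ge1+|\zeta|$ and large integers $L$, define
\[
T(Q)=Q^{j-d}\sum_{\xi\in\mathbb Z^d\setminus\{0\}}h(\xi/Q)Z^\eta(\zeta,\xi),\qquad T^*(L)=\frac1L\sum_{k=L+1}^{2L}T(2^k).
\]
By \eqref{far}, $T(Q)$ is computed from $O(Q^d)$ far-field values, and $T^*(L)$ from $O(4^{dL})$ values.

\begin{lemma}\label{shell}
Let $f\in\Gall$.

(i) If $j<d/2$, then $\E|T(Q)-\ell(f)|^2\lesssim Q^{2j-d}$, and $T(2^k)\to\ell(f)$ almost surely.

(ii) If $j=d/2$, then $\E|T^*(L)-\ell(f)|^2\lesssim L^{-1}$, and $T^*(L)\to\ell(f)$ almost surely.

The constants depend on $f$ only through $m$ and finitely many seminorms of its classical symbols.
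\end{lemma}

\begin{proof}
Put $h_l(\xi)=h(\xi)|\xi|^{-l}\widehat{\sigma_l^\eta}(\zeta,\xi/|\xi|)$, which is smooth and compactly supported. By \eqref{corr} and \eqref{exp} with $J=d+1$,
\[
\E T(Q)=\sum_{l=0}^dQ^{j-l}\,Q^{-d}\sum_{\xi\in\mathbb Z^d}h_l(\xi/Q)+O(Q^{j-d-1}).
\]
Poisson summation gives $Q^{-d}\sum_\xi h_l(\xi/Q)=\int h_l+O(Q^{-d-1})$. In polar coordinates, \eqref{mom} gives $\int h_l=\delta_{lj}\ell(f)$. Therefore
\begin{equation}\label{bias}
\E T(Q)=\ell(f)+O(Q^{j-d-1}).
\end{equation}
The sum $\sum_{\xi'\in\mathbb Z^d}\rho_{d+1}(\xi,\xi')$ is bounded uniformly in $\xi$, and $T(Q)$ has $O(Q^d)$ terms. Lemma \ref{cov} thus yields
\begin{equation}\label{var}
\E|T(Q)-\E T(Q)|^2\lesssim Q^{2j-2d}Q^d=Q^{2j-d}.
\end{equation}
This proves the estimate in (i). The bounds are summable along $Q=2^k$, which gives the almost sure convergence.

Now let $j=d/2$. If $l\ge k+2$, the points $\xi$ and $\xi'$ occurring in $T(2^k)$ and $T(2^l)$ satisfy $|\xi\pm\xi'|\ge2^{l-1}$. By Lemma \ref{cov},
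\[
|\Cov(T(2^k),T(2^l))|\lesssim2^{kj}2^{lj}2^{-l(d+1)}\le2^{-l}.
\]
Together with \eqref{var}, this shows that the covariance is $O(2^{-|k-l|})$ for all large $k,l$. Assertion (ii) follows from \eqref{bias} and Lemma \ref{erg}, applied to $X(s)=T(2^{\lceil s\rceil})-\E T(2^{\lceil s\rceil})$.
\end{proof}

\subsection{Non-uniqueness}

There are three obstructions to uniqueness. The first is independent of the type of measurement: where the source is nondegenerate, all terms with $j>d/2$ can be changed without changing the null sets.

For two sources $f,f'$, let $\mathbf f=f$ and $\mathbf f'=f'$ if both are real-valued. Otherwise let $\mathbf f=({\rm Re}f,{\rm Im}f)$ and $\mathbf f'=({\rm Re}f',{\rm Im}f')$. Denote the covariance operators of these real fields by $\mathbf C$ and $\mathbf C'$. The blocks of $\mathbf C$ are linear combinations of $\mathcal C_f$, $\mathcal R_f$, and their complex conjugates, and conversely.

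\begin{lemma}\label{equiv}
Let $f,f'\in\Gall$ have the same order and the same terms $\sigma_j^c,\sigma_j^r$ for $j\le d/2$. Suppose that the remaining terms agree for $x$ outside a compact set $K\subset D$, and that the principal symbol of $\mathbf C$ is invertible for $x\in K$, $\xi\ne0$. Then there is a probability measure $\mathbb P'$, equivalent to $\mathbb P$, under which $f$ belongs to $\Gall$ and has the same terms $\sigma_j^c,\sigma_j^r$ as $f'$ for all $j$.
\end{lemma}

For a scalar GMIG source, the invertibility condition means $a^c>0$ on $K$ in the real case and $a^c>|a^r|$ on $K$ in the complex case.

\begin{proof}
Write $\equiv$ for equality modulo smoothing operators. The real symmetric operator $B=\mathbf C'-\mathbf C$ has order $-m-s$, where $s=\lfloor d/2\rfloor+1>d/2$. Choose a real $\chi\in C_0^\infty(D)$, equal to one near $K$ and supported where $\mathbf C$ is elliptic. Then $B\equiv\chi B\chi$. The local parametrix construction gives a classical operator $E$ of order $m$, with kernel compactly supported in $D\times D$, such that $\mathbf CE\equiv\chi$. Replacing the kernel by its real part, we may assume that $E$ is real. Then
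\[
G:=EBE^*\in\Psi^{m-s},\qquad\mathbf CG\mathbf C\equiv\chi B\chi\equiv B.
\]
By Lemma \ref{sing}, $G:H^{m/2}\to H^{-m/2}$ is Hilbert--Schmidt.

Let $\mathcal H$ be the closure in $L^2(\Omega;\R)$ of the variables $J\varphi=\langle\mathbf f,\varphi\rangle$, where $\varphi$ is a real test function. Since $\|J\varphi\|^2=\langle\mathbf C\varphi,\varphi\rangle$, the map $J$ extends to a bounded operator $H^{-m/2}\to\mathcal H$. Its adjoint $J^*:\mathcal H\to H^{m/2}$ satisfies $J^*J=\mathbf C$.

Take a real even $\beta\in C_0^\infty(\R^d)$ equal to one near the origin. Let $\Pi_R$ be the Fourier multiplier $1-\beta(\xi/R)$ and put $G_R=\Pi_RG\Pi_R$. Then $G_R\equiv G$. As $R\to\infty$, $\Pi_R$ tends to zero strongly on each Sobolev space, so $G_R\to0$ in the Hilbert--Schmidt norm. Fix $R$ such that the symmetric Hilbert--Schmidt operator $JG_RJ^*$ on $\mathcal H$ has norm at most $\frac12$. Let $(Y_k)$ be an orthonormal basis of its eigenvectors, with eigenvalues $\lambda_k$. The $Y_k$ are independent standard normal variables, $|\lambda_k|\le\frac12$, and $\sum_k\lambda_k^2<\infty$.

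By Kakutani's theorem \cite{Ka}, these conditions imply that $\bigotimes_kN(0,1+\lambda_k)$ is equivalent to $\bigotimes_kN(0,1)$. Let $p$ be the density and set $d\mathbb P'=p(Y_1,Y_2,\dots)d\mathbb P$. Then $\mathbb P'$ is equivalent to $\mathbb P$, and under $\mathbb P'$ the $Y_k$ are independent with laws $N(0,1+\lambda_k)$. The series $J\varphi=\sum_k(J\varphi,Y_k)_{\mathcal H}Y_k$ converges in probability under both measures. Under $\mathbb P'$, the variable $J\varphi$ is therefore centered Gaussian with variance
\[
\sum_k(1+\lambda_k)(J\varphi,Y_k)_{\mathcal H}^2=\langle(\mathbf C+\mathbf CG_R\mathbf C)\varphi,\varphi\rangle.
\]
Finally, $\mathbf C+\mathbf CG_R\mathbf C$ differs from $\mathbf C'$ by an operator with a smooth compactly supported kernel, so the two have the same homogeneous terms.
\end{proof}

The second obstruction comes from sources that do not radiate in the directions $\Theta$.

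\begin{lemma}\label{alg}
Let $\Theta$ be algebraic, let $f\in\Gall$ be scalar, and let $j\ge0$. On an extension of the probability space, there is $f'\in\Gall$ with the same order and the same data as $f$, such that for each $\eta\in\{c,r\}$ the symbols of $f$ and $f'$ first differ in the term of index $j$.
\end{lemma}

\begin{proof}
Let $P\ne0$ be a real homogeneous polynomial of degree $p$ vanishing on $\Theta$, and let $0\ne\chi\in C_0^\infty(D)$ be real. Let $g$ be a real centered Gaussian field, independent of $f$, with covariance $\chi\Lambda^{-m-j-2p}\chi$. Put $f'=f+P(\nabla)g$. Then $\widehat{f'}(\kappa\theta)=\hat f(\kappa\theta)$ for $\theta\in\Theta$. Both $\mathcal C_f$ and $\mathcal R_f$ are increased by $P(\nabla)\mathcal C_gP(-\nabla)$. Its principal symbol $\chi^2P(\xi)^2|\xi|^{-m-j-2p}$ is nonzero, nonnegative, and of degree $-m-j$.
\end{proof}

For $j=0$ this construction destroys isotropy. The third obstruction stays within $\Giso$.

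\begin{lemma}\label{flat}
Suppose that all but finitely many points of $\Theta$ lie in a hyperplane through the origin. For each $m\in\R$ there are two real scalar GMIG sources of order $-m$ with different strengths whose data have the same law.
\end{lemma}

\begin{proof}
Let $V_0$ be the hyperplane and let $V_1,\dots,V_k$ be the distinct lines spanned by the points of $\Theta\setminus V_0$. Any two of these subspaces meet only at the origin. For $0\le l\le k$, choose a unit vector $\nu_l\perp V_l$ and set
\[
p_l(\xi)=\prod_{l'\ne l}{\rm dist}(\xi,V_{l'})^2,\qquad q(\xi)=\frac{|\xi|^{-m}}{\sum_{l=0}^kp_l(\xi)^2}.
\]
The $p_l$ are real homogeneous polynomials of degree $2k$. They have no common nonzero root in $\R^d$, because a nonzero vector lies in at most one $V_l$. Hence $q$ is smooth, even, and homogeneous of degree $-m-4k$.

Fix a real $b\in C_0^\infty(D)$, $b\ne0$, and put
\[
b_l=\Big(\prod_{l'\ne l}\partial_{\nu_{l'}}\Big)b,\qquad c=\partial_{\nu_0}\cdots\partial_{\nu_k}b.
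\]
Then $\partial_{\nu_l}b_l=c$ for all $l$, and $c\ne0$ by the Fourier transform. With $B_l=\Op(b_l,q)$, define
\[
B=\sum_{l=0}^kp_l(-\ii\nabla)\,[\partial_{\nu_l},B_l]\,p_l(-\ii\nabla).
\]
The commutator $[\partial_{\nu_l},B_l]$ is real and symmetric, and its symbol is obtained by applying $\nu_l\cdot\nabla_x$ to the symbol of $B_l$. Thus $B\in\Psi^{-m}$, with principal symbol $\sum_lp_l^2cq=c(x)|\xi|^{-m}$. Moreover,
\[
\langle Be_{\xi'},e_{-\xi}\rangle=\sum_{l=0}^k\ii\,p_l(\xi)p_l(\xi')\,\nu_l\cdot(\xi-\xi')\,\langle B_le_{\xi'},e_{-\xi}\rangle.
\]
Let $\xi,\xi'\in W:=V_0\cup\dots\cup V_k$. If one of them lies in some $V_{l'}$ with $l'\ne l$, then $p_l(\xi)p_l(\xi')=0$. Otherwise both lie in $V_l$, and $\nu_l\cdot(\xi-\xi')=0$. So every term of the sum vanishes.

Consider the sources $f_t$ of Lemma \ref{fam} for this $B$. They are GMIG, with $a^c=a^r=\chi^2+tc$. We have just shown that $\E[\hat f_t(\xi)\overline{\hat f_t(\xi')}]$ does not depend on $t$ for $\xi,\xi'\in W$. The same holds for $\E[\hat f_t(\xi)\hat f_t(\xi')]$, because $f_t$ is real and $W=-W$. The law of the centered Gaussian process $\hat f_t|_W$ is therefore independent of $t$, and so is the law of the data.
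\end{proof}

\subsection{The uniqueness theorem}

We now show that there are no other obstructions.

\begin{theorem}\label{main}
Let $\mathcal I$ be admissible, $\emptyset\ne\Theta\subset\Sp^{d-1}$, and $\eta\in\{c,r\}$.

(i) Let $d\ge2$ and $j\ge0$. The term $\sigma_j^\eta$ is determined on $\Gall$ if and only if $j\le d/2$ and $\Theta$ is not algebraic. For $j\ge1$, the same criterion holds on $\Giso$.

(ii) Let $d\in\{2,3\}$. The strength $a^\eta$ is determined on $\Giso$ if and only if $\Theta\setminus V_0$ is infinite for every hyperplane $V_0$ through the origin.

In the affirmative cases, $m$ is determined as well. The negative cases remain negative if $m$ is prescribed arbitrarily and the sources are required to be real-valued.
\end{theorem}

\begin{proof}
\emph{Necessity.} It is enough to give scalar examples, since these can be multiplied by a constant real unit vector. If $\Theta$ is algebraic, apply Lemma \ref{alg} to a real GMIG source. For $j\ge1$ the new source is again GMIG. If $j>d/2$, take $B=\Op(b,|\xi|^{-m-j})$ with $b\ne0$ in Lemma \ref{fam}. The symbols of the GMIG sources $f_0$ and $f_{t_0}$ first differ in the term of index $j$. Lemma \ref{equiv} applies to this pair, because $\chi=1$ on $K$. It gives two sources with equivalent laws and different $\sigma_j^\eta$. Necessity in (ii) is Lemma \ref{flat}.

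\emph{Sufficiency in (i).} By Lemma \ref{cont}, the data give $\hat f$ on $\R^d$. By \eqref{order}, $m$ is almost surely the infimum of $m(\theta)$ over a fixed countable dense set of directions. With this value of $m$, Lemma \ref{shell} gives the numbers \eqref{ell} as limits of measurable functions of the data. Outside one null set, this holds simultaneously for all $\zeta\in\mathbb Q^d$ and all $\phi$ in a countable set of smooth functions that is dense in $C(\Sp^{d-1})$. The map sending a continuous function on $\overline D\times\Sp^{d-1}$ to this sequence of numbers is continuous and injective. By Lemma \ref{borel} it has a Borel left inverse, which yields $\sigma_j^\eta$.

\emph{Sufficiency in (ii).} For $d=2$, an infinite $\Theta$ is not algebraic, so (i) applies. By (i) it remains to treat $d=3$ and an algebraic $\Theta$. The data give $\hat f$ on $V$, and $m=m(\theta)$ almost surely for any fixed $\theta\in\Theta$. Since $V=-V$, they give $Z^\eta(\zeta,\xi)$ whenever $\xi\ne0$ and $\xi,\xi+\zeta\in V$. We claim that \eqref{rayf} then yields $\widehat{a^\eta}(\zeta)$ for every $\zeta$ in a nonempty open set depending only on $\Theta$.

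The real algebraic set $V\cap\Sp^2$ has empty interior in $\Sp^2$. Every semialgebraic set is a finite union of analytic submanifolds, each analytically diffeomorphic to an open cube \cite[Proposition 2.9.10]{BCR}. Hence $V\cap\Sp^2$ consists of finitely many points and finitely many regular analytic arcs $\gamma:(0,1)\to\Sp^2$.

Suppose first that $\det(\gamma,\gamma',\gamma'')\not\equiv0$ on some arc. Given $t\in(0,1)$ and $\tau,\lambda\in\R$, take $\theta=\gamma(t)$, $v=0$, and, for large $\kappa$,
\[
\zeta(\kappa)=(\kappa+\tau)\gamma(t+\lambda/\kappa)-\kappa\gamma(t).
\]
Both $\kappa\theta$ and $\kappa\theta+\zeta(\kappa)$ lie in $V$, and $\zeta(\kappa)\to\tau\gamma(t)+\lambda\gamma'(t)$. The map $(t,\tau,\lambda)\mapsto\tau\gamma(t)+\lambda\gamma'(t)$ has the Jacobian $\lambda\det(\gamma,\gamma',\gamma'')$, so its image contains an open set. This proves the claim in the first case.

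Suppose next that the determinant vanishes identically on every arc. The vectors $\gamma$ and $\gamma'$ are nonzero and orthogonal, and $(\gamma\times\gamma')'=\gamma\times\gamma''$ is parallel to $\gamma\times\gamma'$. Thus $\gamma\times\gamma'$ has constant direction, and each arc lies in a plane through the origin. A homogeneous polynomial vanishing on the arc vanishes on that plane, so the plane is contained in $V$. By the hypothesis on $\Theta\subset V\cap\Sp^2$, at least two different planes $V_1,V_2$ occur. Let $\theta$ be a unit vector in $V_1\cap V_2$. Any $\zeta\in\R^3$ can be written as $v'-v$ with $v\in V_1$ and $v'\in V_2$. Then $\kappa\theta+v\in V_1$ and $\kappa\theta+v+\zeta\in V_2$. So \eqref{rayf} applies with $\zeta(\kappa)=\zeta$, and the claim holds in this case too.

Outside one null set, we obtain $\widehat{a^\eta}$ on a fixed countable dense subset of the open set. Since $\widehat{a^\eta}$ is entire, these values determine $a^\eta$. Lemma \ref{borel} gives measurability as before.
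\end{proof}

A set that is not algebraic can be very small. For $d=3$, the directions of the vectors $(1,1/k,e^{1/k})$, $k\ge1$, form one.

\subsection{Optimal rates}

For $M\ge3$, put
\[
\varepsilon_j(M)=\begin{cases}M^{\frac jd-\frac12},&j<d/2,\\(\log M)^{-\frac12},&j=d/2,\\1,&j>d/2.\end{cases}
\]

\begin{theorem}\label{rates}
Let $m\in\R$ be known and let $\ell$ be given by \eqref{ell}.

(i) If $j\le d/2$, then for all large $M$ there is an estimator $\tilde\ell$, using at most $M$ far-field values at fixed points, such that $(\E|\tilde\ell-\ell(f)|^2)^{1/2}\le C\varepsilon_j(M)$ for all $f\in\Gall$ of order $-m$. The constant is uniform on bounded sets of classical symbols.

(ii) Let $j\ge0$ and $\int\phi\ne0$. There are $c>0$ and a family $f_t$, $|t|\le t_0$, of real GMIG sources of order $-m$, whose classical symbols form a bounded set, with the following property. For every $M\ge3$, every fixed choice of $M$ pairs $(\hat x,\kappa)$, and every measurable function $\tilde\ell$ of the far-field values at these pairs,
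\[
\sup_{|t|\le t_0}\mathbb P\big(|\tilde\ell-\ell(f_t)|\ge c\,\varepsilon_j(M)\big)\ge\tfrac14,
\]
where $\tilde\ell$ is evaluated on the data of $f_t$.
\end{theorem}

\begin{proof}
For (i), apply Lemma \ref{shell} with $Q$ a small multiple of $M^{1/d}$, or with $L$ the integer part of a small multiple of $\log M$.

For (ii) we use Le Cam's two-point method (cf.\ \cite[Chapter 2]{Ts}). As before, we may take $n=1$. Choose a real $b\in C_0^\infty(D)$ with $\hat b(\zeta)\ne0$, and apply Lemma \ref{fam} with $B=\Op(b,|\xi|^{-m-j})$. Then
\[
\ell(f_t)-\ell(f_0)=t\,\hat b(\zeta)\int\phi,\qquad s_k(S)\lesssim k^{-j/d},
\]
where the second assertion is Lemma \ref{sing}.

The measurements are linear functions of at most $2M$ real variables $\langle g_t,\varphi_k\rangle$. The test functions $\varphi_k$ do not depend on $t$, and by the Gram--Schmidt process we may assume that the $\Lambda^{-m/2}\varphi_k$ are orthonormal in $L^2$. These variables have the joint law $P_t=N(0,\Id+tS')$, where $S'$ is a compression of $S$. In particular, $s_k(S')\le s_k(S)$. Let $\lambda_k$ be the eigenvalues of $S'$. Since $x-\log(1+x)\le x^2$ for $|x|\le\frac12$, the Kullback--Leibler divergence satisfies
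\[
{\rm KL}(P_t\|P_0)=\frac12\sum_k\big(t\lambda_k-\log(1+t\lambda_k)\big)\lesssim t^2\sum_{k=1}^{2M}k^{-2j/d}\lesssim t^2\varepsilon_j(M)^{-2}.
\]
The constants do not depend on $M$ or on the measurement points.

Take $t=c_1\varepsilon_j(M)$, with $c_1\in(0,t_0]$ so small that the divergence is at most $\frac12$. By Pinsker's inequality, $|P_t(A)-P_0(A)|\le\frac12$ for all events $A$. Put $c=\frac12c_1|\hat b(\zeta)\int\phi|$. The events $\{|\tilde\ell-\ell(f_0)|<c\varepsilon_j(M)\}$ and $\{|\tilde\ell-\ell(f_t)|<c\varepsilon_j(M)\}$ are disjoint. Their probabilities under $P_0$ and $P_t$, respectively, therefore cannot both exceed $\frac34$.
\end{proof}

\section{Biharmonic waves}

Let $d\in\{2,3\}$ and consider $\Delta^2u-\kappa^4u=f$. For any compactly supported distribution $f$, the outgoing solution is
\[
u=\frac1{2\kappa^2}\big(\Phi(\cdot,\kappa)-\Phi(\cdot,\ii\kappa)\big)*f.
\]
The range $m\in(d-6,d]$ was considered in \cite{LLW}.

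\begin{theorem}
Theorems \ref{main} and \ref{rates} hold for the far-field pattern of the biharmonic wave equation.
\end{theorem}

\begin{proof}
The kernel $\Phi(\cdot,\ii\kappa)$ and its derivatives decay exponentially. Hence \eqref{asym} gives $u^\infty(\hat x,\kappa)=\frac12C_d\kappa^{\frac{d-7}2}\hat f(\kappa\hat x)$, which differs from \eqref{far} by a known nonzero factor.
\end{proof}

\section{Electromagnetic waves}

Let $d=n=3$ and consider
\[
\nabla\times\bm E-\ii\kappa\bm H=0,\qquad\nabla\times\bm H+\ii\kappa\bm E=\bm f.
\]
The outgoing electric field is $\bm E=\ii\kappa(\Id+\kappa^{-2}\nabla\nabla\cdot)(\Phi(\cdot,\kappa)*\bm f)$. By \eqref{asym}, its far-field pattern is
\begin{equation}\label{efar}
\bm E^\infty(\hat x,\kappa)=\frac{\ii\kappa}{4\pi}(\Id-\hat x\hat x^\top)\hat{\bm f}(\kappa\hat x).
\end{equation}

In \cite[Theorem 5.2]{LLW}, the GMIG source is assumed to satisfy $\nabla\nabla\cdot\bm f=0$. This condition has to be removed to obtain a nontrivial statement. Indeed, by compact support it gives $\nabla\cdot\bm f=0$. Then $\xi^\top a^\eta(x)=0$ for all $\xi$, so both strength matrices vanish.

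\begin{theorem}
Let the data be $\bm E^\infty$ on $\Theta\times\mathcal I$, with $\mathcal I$ admissible.

(i) If $\Theta$ is not algebraic, then $m$ and the full matrices $a^c,a^r$ are determined on $\Giso$.

(ii) On the class of divergence-free sources in $\Gall$, the term $\sigma_j^\eta$ is determined if and only if $j\le1$ and $\Theta$ is not algebraic.
\end{theorem}

\begin{proof}
(i) Let $\bm g=\nabla\times\bm f$. By \eqref{efar}, $4\pi\hat x\times\bm E^\infty(\hat x,\kappa)=\hat{\bm g}(\kappa\hat x)$. Let $[\xi]$ be the matrix of $v\mapsto\xi\times v$. The principal symbols of $\bm g$ are $|\xi|^{-m}[\xi]a^\eta[\xi]^\top$. Given $v,w\in\R^3$, choose a unit vector $\xi$ orthogonal to both. Then
\[
(\xi\times v)^\top[\xi]a^\eta[\xi]^\top(\xi\times w)=v^\top a^\eta w.
\]
So the principal symbols of $\bm g$ determine $a^c$ and $a^r$. In particular, the principal symbol of $\mathcal C_{\bm g}$ is nonzero, and $\bm g\in\Gall$ with $m-2$ in place of $m$. Now apply Theorem \ref{main}(i), with $j=0$, to the anisotropic source $\bm g$.

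(ii) For a divergence-free source, $\bm E^\infty=\frac{\ii\kappa}{4\pi}\hat{\bm f}(\kappa\hat x)$, so sufficiency follows from Theorem \ref{main}(i). For necessity, take a pair of scalar sources from the proof of that theorem, whose symbols first differ at index $j$. Apply the map $f\mapsto\nabla\times(fv)$ with a fixed real unit vector $v$. The new sources are divergence-free and belong to $\Gall$. Their data are a fixed function of the scalar data and thus have equivalent laws. The first nonzero difference of the symbols is multiplied by $(\xi\times v)(\xi\times v)^\top$, and so remains nonzero.
\end{proof}

\section{Elastic waves}

Let $d=n\in\{2,3\}$, $\mu>0$, and $\lambda+2\mu>0$, and consider
\[
\mu\Delta\bm u+(\lambda+\mu)\nabla\nabla\cdot\bm u+\omega^2\bm u=\bm f.
\]
Put $c_p=(\lambda+2\mu)^{-1/2}$ and $c_s=\mu^{-1/2}$. The outgoing solution is obtained by convolution with the Green tensor, which is meaningful for every $m$. Its compressional and shear far-field patterns are (cf.\ \cite[Section 6]{LLW})
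\begin{align*}
\bm u_p^\infty(\hat x,\omega)&=-C_dc_p^2(c_p\omega)^{\frac{d-3}2}\,\hat x\hat x^\top\hat{\bm f}(c_p\omega\hat x),\\
\bm u_s^\infty(\hat x,\omega)&=-C_dc_s^2(c_s\omega)^{\frac{d-3}2}\,(\Id-\hat x\hat x^\top)\hat{\bm f}(c_s\omega\hat x).
\end{align*}

\begin{theorem}
If $c_p\mathcal I$ and $c_s\mathcal I$ are admissible, then Theorem \ref{main} holds for the data $(\bm u_p^\infty,\bm u_s^\infty)$ on $\Theta\times\mathcal I$. Theorem \ref{rates} also holds for elastic far-field values.
\end{theorem}

\begin{proof}
For fixed $\hat x\in\Theta$, apply the continuation in frequency from the proof of Lemma \ref{cont} to the two projections of $\hat{\bm f}(\kappa\hat x)$. It shows that both patterns, at all frequencies, are measurable functions of the data. Moreover,
\[
-C_d\kappa^{\frac{d-3}2}\hat{\bm f}(\kappa\hat x)=c_p^{-2}\bm u_p^\infty(\hat x,\kappa/c_p)+c_s^{-2}\bm u_s^\infty(\hat x,\kappa/c_s).
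\]
Hence the elastic data and the acoustic data of $\bm f$ on $\Theta\times(0,\infty)$ are measurable functions of each other, and Theorem \ref{main} transfers. One far-field value of either kind is a function of two values of the other kind. Since $\varepsilon_j(2M)$ is comparable to $\varepsilon_j(M)$, Theorem \ref{rates} transfers too.
\end{proof}

\section{Conclusion}

We have found necessary and sufficient conditions, on the index $j$ and on the set of directions, for one far-field realization to determine the $j$th terms of the covariance and relation symbols. In two and three dimensions the classification is complete for acoustic, biharmonic, and elastic waves, both for general and for microlocally isotropic sources. The reconstruction formulas attain the minimax rates for fixed Fourier coefficients.

Some questions remain. For isotropic strengths in dimensions $d\ge4$, the sufficient condition of Theorem \ref{main}(i) and the necessary condition of Lemma \ref{flat} do not coincide. For isotropic electromagnetic sources we have given only a sufficient condition on the directions. The rates assume a known order and measurement points chosen in advance. Finally, uniqueness for general $\Theta$ and $\mathcal I$ uses analytic continuation, and no stability is claimed for that step.

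\end{document}
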